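\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\M}{\mathfrak M}
\newcommand{\SM}{\mathcal{SM}}
\newcommand{\SMb}{\overline{\mathcal{SM}}}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\Sym}{\operatorname{Sym}}
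\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cHom}{\mathcal{H}om}

\title{Supermoduli Space Has No Holomorphic Period Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $g\ge3$ the supermoduli stack $\M_g$ is non-projected: the underlying
curve does not extend holomorphically in the odd directions. We prove that
its Jacobian does not extend either. For both spin parities, and on every
finite \'etale cover, no holomorphic map from supermoduli space to $\cA_g$
restricts to the classical period map. In particular, no nilpotent
correction removes the pole of the super period matrix compatibly with
modular invariance. We also show that the Torelli cover of $\M_g$ is
non-projected, whereas the cover defined by the Johnson kernel is split.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

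Let $\M_g=\M_g^+\sqcup\M_g^-$ be the moduli stack of smooth unpunctured
super Riemann surfaces of genus $g$, with reduced stack
$\SM_g=\SM_g^+\sqcup\SM_g^-$. Non-projectedness was proved by Donagi and
Witten for $g\ge5$ \cite{DW}, by Donagi and Noja for $\M_4^+$ \cite{DN},
and by Corr\^ea, Donagi and Noja for both components in every genus
$g\ge3$ \cite{CDN}.

One can ask for less than a projection. The two-loop calculation of
D'Hoker and Phong \cite{DP} pushes the superstring measure forward along
the super period matrix. The datum used there is a holomorphic map to the
moduli stack $\cA_g$ of principally polarized abelian varieties. For
$g\ge3$ the super period matrix is defined only on $\M_g^+$, and it has a
pole along the theta-null divisor, cf.\ \cite{Witten,CV,FKP}.
Non-projectedness leaves open whether a different choice would be free of
these defects. We prove that there is no such choice:

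\begin{theorem}\label{thm:main}
Let $g\ge3$, and let $\M$ be a connected finite \'etale cover of $\M_g^+$
or of $\M_g^-$. The period map $\M_{\mathrm{red}}\to\cA_g$ does not extend
to a holomorphic map on $\M$, even to second order in the odd moduli. The
same holds for every map $\M_{\mathrm{red}}\to\cA_h$ whose family of
abelian varieties has the universal Jacobian as an isogeny factor.
\end{theorem}

A projection followed by the period map would be such an extension, so
Theorem~\ref{thm:main} contains the non-projectedness theorems quoted
above. It also applies to families of curves obtained as covers, branched
or not, of the universal curve. The bound on the genus is sharp, since
$\M_2$ is split \cite[\S1]{CDN}.

One can also ask for less invariance. For a subgroup $\Gamma$ of the
mapping class group preserving a spin structure, let $\M_\Gamma$ be the
corresponding \'etale cover of $\M_g^\pm$. Its reduced stack is a
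$\mu_2$-gerbe over the quotient $[\cT_g/\Gamma]$ of Teichm\"uller space.
Let $\cI_g$ be the Torelli group, and let $\cK_g\subset\cI_g$ be the
Johnson kernel, which is generated by the separating Dehn twists.

\begin{theorem}\label{thm:covers}
Let $g\ge3$, and fix a spin structure of either parity.
\begin{enumerate}
\item If $\Gamma$ contains a finite-index subgroup of $\cI_g$, then
$\M_\Gamma$ is not projected.
\item If $\Gamma\subset\cK_g$, then $\M_\Gamma$ is split.
\end{enumerate}
Consequently $\cK_g$ is maximal among the normal subgroups of the spin
mapping class group whose covers are projected.
\end{theorem}

Our starting point, as in \cite{DN}, is the description in
\cite{DWAtiyah} of the primary obstruction by kernels on the square of the
curve with a pole along the diagonal. In Section~\ref{obstruction} we
extend this description to stable spin curves. An extension of the period
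map would attach such a kernel to every product of two holomorphic
differentials. In Section~\ref{families} we use two families of compact
curves in the boundary to show that these kernels stay regular when the
curve acquires an elliptic tail or a non-separating Neveu--Schwarz node.
The use of elliptic tails, of a lowest Laurent coefficient, and of Hartogs
extension on the Satake compactification comes from \cite{CDN}, and
Theorem~\ref{thm:covers}(1) is a local form of their argument.

An elliptic tail alone does not give Theorem~\ref{thm:main}. The
obstruction found there concerns the position of the attaching point, which
the Jacobian forgets. We therefore turn to the non-separating node. In
Section~\ref{reduction} we move its two branches on a fixed spin curve
$(C,\eta)$ of genus $g-1$, and extract from the assumed period map a
substitute for the Szeg\H{o} kernel of $(C,\eta)$. The residue theorem
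forbids this when $\eta$ has a section. That last step is a form of the
familiar fact that holomorphic differentials need not deform in the odd
directions when $H^0(C,\eta)\ne0$, cf.\ \cite{BR}. It is carried out in
Section~\ref{calculation}, with one further degeneration for $\M_3^+$.
Theorem~\ref{thm:covers} is proved in Section~\ref{covers}. Its second part
rests on the work of Hain and Reed on the Ceresa cycle \cite{HR}.

We do not decide whether every holomorphic map $\M_g\to\cA_h$ is locally
constant on the reduced stack. For example, Theorem~\ref{thm:main} does not
cover Prym maps.

\section{The primary obstruction and kernels on stable curves}
\label{obstruction}

In this section we translate both extension problems into questions about
vector bundles on ordinary spin moduli. All maps and sections are
holomorphic unless stated otherwise.

Let $S$ be a complex supermanifold or smooth Deligne--Mumford superstack,
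with reduced space $M$ and odd ideal $\cJ$. The even part of $\cO_S/\cJ^3$
defines an ordinary square-zero thickening $M'$ of $M$. Its conormal
sequence
\begin{equation}\label{eq:conormal}
0\longrightarrow\textstyle\bigwedge^2(\cJ/\cJ^2)\longrightarrow
\Omega^1_{M'}|_M\longrightarrow\Omega^1_M\longrightarrow0
\end{equation}
represents Green's primary obstruction $\omega_2(S)$ \cite{Green}.

For a family of spin curves $\pi:(X,\eta)\to B$, with relative dualizing
sheaf $\omega$, put
\[
\cL=\omega\otimes\eta,\qquad \EE=\pi_*\omega,\qquad
F=\pi_*\cL,\qquad G=\pi_*\omega^2 .
\]
Suppose first that the fibres are smooth, so that $\cL=\eta^3$. A
\emph{kernel} is a section $k(x,y)$ of $(\cL\boxtimes\cL)(\Delta)$ on
$X\times_BX$ that satisfies $k(x,y)=-k(y,x)$ in local frames. Its residue
along the diagonal is a quadratic differential. The kernels form a vector
bundle $W$ on $B$, with
\begin{equation}\label{eq:DW}
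0\longrightarrow\textstyle\bigwedge^2F\longrightarrow W
\longrightarrow G\longrightarrow0 .
\end{equation}
On $\SM_g$ we have $G=\Omega^1$ and $F=\cJ/\cJ^2$. By
\cite[Proposition~3.1 and Theorem~3.2]{DWAtiyah}, the extension
\eqref{eq:DW} represents $\omega_2(\M_g)$. Its normalization will play no
role. A \emph{lift} of a bundle map $V\to G$ is a factorization through $W$.

\begin{lemma}\label{lem:criterion}
Let $S$ be \'etale over $\M_g$, and let $f:M\to Y$ be a map from its
reduced stack to an ordinary complex orbifold. If $f$ extends to
$(M,\cO_S/\cJ^3)$, then its codifferential $f^*\Omega^1_Y\to G$ has a lift.
\end{lemma}

\begin{proof}
Functions on $Y$ pull back to even functions, so $f$ extends to $M'$.
Pullback of one-forms factors the codifferential through the middle term
of \eqref{eq:conormal}.
\end{proof}

A projection therefore gives a lift of $\mathrm{id}_G$. An extension of
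the period map gives a lift of its codifferential, the multiplication map
\[
\mu:\Sym^2\EE\longrightarrow G .
\]

Let $\SMb_g$ be the smooth proper stack of stable spin curves
\cite{Jarvis}. There $\eta$ is flat over the base, its fibres are
torsion-free of rank one, and $\eta\simeq\cHom(\eta,\omega)$. There are two
kinds of node. At a \emph{Ramond} node the universal curve is $uv=t$, and
$\eta$ is freely generated by $(\dd u/u)^{1/2}$. At a
\emph{Neveu--Schwarz} (NS) node, $\eta$ is generated by $\sqrt{\dd u}$ and
$\sqrt{\dd v}$, and
\begin{equation}\label{eq:NS}
uv=t^2,\qquad \sqrt{\dd v}=\frac{it}{u}\sqrt{\dd u}.
\end{equation}
In both cases $t$ is a local equation of the boundary branch. Separating
nodes are always NS. If all nodes of a fibre are NS, its spin sheaf is the
direct image of a theta characteristic on the normalization. Sections of
$\cL$ are then sections of $\eta^3$ on the normalization with at most
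simple poles over the nodes.

\begin{lemma}\label{lem:stable}
The sequence \eqref{eq:DW} extends to an exact sequence of vector bundles
on $\SMb_g$. A local section of $W$ is a kernel which is holomorphic
wherever $x$ and $y$ are distinct smooth points of a fibre.
\end{lemma}

\begin{proof}
Work over a chart $B$. Let $j:Z^\circ\hookrightarrow X\times_BX$ be the
open set where neither point is a node. Its complement has codimension
two. The sheaf $\cL\boxtimes\cL$ is flat over $B$ with Cohen--Macaulay
fibres. It is therefore Cohen--Macaulay, and equals
$j_*j^*(\cL\boxtimes\cL)$. Likewise, sections of $\omega^2$ extend across
the nodes of $X$. Put $\mathscr W=j_*\bigl((\cL\boxtimes\cL)(\Delta)\bigr)$.
We obtain a left exact sequence
\begin{equation}\label{eq:sheaf}
0\longrightarrow\cL\boxtimes\cL\longrightarrow\mathscr W
\longrightarrow\Delta_*\omega^2\longrightarrow0 .
\end{equation}
Surjectivity needs checking only when both points are the same node. At an
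NS node, \eqref{eq:NS} gives
\[
\frac{\sqrt{\dd u}\sqrt{\dd u'}}{u-u'}
=\frac{-it\sqrt{\dd u}\sqrt{\dd v'}}{uv'-t^2}
=\frac{\sqrt{\dd v}\sqrt{\dd v'}}{v-v'},
\]
where primes refer to the second factor. Hence
\begin{equation}\label{eq:k0}
k_0=\frac{\dd u}{u}\,\frac{\dd u'}{u'}\,
\frac{\sqrt{\dd u}\sqrt{\dd u'}}{u-u'}
\end{equation}
is a local section of $\mathscr W$. Its residue $(\dd u/u)^2$ generates
$\omega^2$. At a Ramond node, multiply the generator of $\cL\boxtimes\cL$ by
\[
\frac{u+u'}{u-u'}=\frac{uv'+t}{uv'-t}=\frac{v'+v}{v'-v}.
\]

On each fibre, $H^1(\cL)$ is dual to $H^0(\eta\otimes\omega^{-1})$. The
latter vanishes, because the square of a section lies in
$H^0(\omega^{-1})=0$. Thus $F$ is locally free, and by K\"unneth the
direct image of \eqref{eq:sheaf} is exact. Its antisymmetric part is the
required sequence.
\end{proof}

Let $X$ be a stable spin curve with only NS nodes. Let $C$ be a component
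of its normalization, and let $p\in C$ lie over a node. Write $\res_p$ for
the polar coefficient maps $\eta^3(p)\to\eta|_p$ and
$K_C^2(p)\to K_C|_p$. For $k$ in the fibre of $W$ at $X$, restrict $k$ to
$C\times C$ and apply $\res_p$ in the first variable. This defines a
meromorphic section $R_pk$ of $\eta|_p\otimes\eta^3$ on $C$. It is given by
a contour integral around $p$, so it is holomorphic in families in which
the node persists.

\begin{lemma}[Residue at a node]\label{lem:residue}
Suppose that the diagonal residue $q$ of $k$ has at most a simple pole at
$p$. Then $R_pk$ has at most simple poles, all lying over nodes, and
\[
\res_p(R_pk)=-\tfrac12\res_pq .
\]
\end{lemma}

\begin{proof}
Write $q=\phi\,(\dd u/u)^2$ near the node. The difference
$k-\frac12(\phi(x)+\phi(y))k_0$ is an antisymmetric local section of
$\cL\boxtimes\cL$. At $t=0$ the section $k_0$ vanishes when $x$ and $y$
lie on different branches. So the only point to examine is $(p,p)$. There
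\[
k=\left(\frac{\phi(u)+\phi(u')}{2(u-u')}+b(u,u')\right)
\frac{(\dd u)^{3/2}(\dd u')^{3/2}}{uu'},
\]
with $b$ holomorphic and $b(0,0)=0$. The coefficient of $1/u$ is
$-\phi(u')/(2u'^2)+b(0,u')/u'$. Since $\phi(0)=0$, its polar part is
$-\phi'(0)/(2u')$.
\end{proof}

\section{The test families}\label{families}

We now show that a lift defined over smooth curves extends across part of
the boundary. No growth condition is assumed.

Fix a smooth spin curve $(C,\eta)$ of genus $g-1\ge2$, and put
$H=H^0(C,\eta^3)$. Let $F_C$ be the bundle on $C$ with fibre
$H^0(C,\eta^3(p))$ at $p$. The polar coefficient gives
\begin{equation}\label{eq:FC}
0\longrightarrow H\otimes\cO_C\longrightarrow F_C\longrightarrow\eta
\longrightarrow0 .
\end{equation}
The class $e\in H\otimes H^1(C,\eta^{-1})$ of this extension is the class
of the diagonal. Under Serre duality it is, up to sign, the identity tensor
in $H\otimes H^*$.

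\begin{lemma}\label{lem:vanishing}
Let $p:T\to C$ be a non-constant map from a smooth connected projective
curve, and let $P$ be a line bundle on $T$ with $\deg P\le0$. Then
\[
H^0\bigl(T,\,p^*(\textstyle\bigwedge^jF_C\otimes\eta^{-1})\otimes P\bigr)=0,
\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
The bundle is an extension of $\bigwedge^{j-1}H\otimes P$ by
$\bigwedge^jH\otimes p^*\eta^{-1}\otimes P$. The subbundle has no sections.
The quotient has none unless $P$ is trivial. In that case the connecting
map is $a\mapsto a\wedge p^*e$. Pullback is injective on
$H^1(C,\eta^{-1})$, by the trace. So an element of the kernel satisfies
$a\wedge H=0$. As $\dim H=2g-4\ge2$, this forces $a=0$.
\end{proof}

The following standard form of Hartogs' theorem excludes essential
singularities.

\begin{lemma}\label{lem:hartogs}
Let $\varpi:B\to B'$ be a proper surjection from a connected complex
orbifold to a normal complex space. Let $Z\subset B'$ be an analytic subset
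of codimension at least two, and let $V$ be a vector bundle on $B$. Every
section of $V$ on $B\setminus\varpi^{-1}(Z)$ is meromorphic on $B$.
\end{lemma}

\begin{proof}
The sheaf $\varpi_*V$ is coherent and torsion-free. The given section
extends across $Z$ as a section of the reflexive sheaf
$(\varpi_*V)^{\vee\vee}$. Locally on $B'$, a non-zero function multiplies
this sheaf into $\varpi_*V$.
\end{proof}

We use two families of one-nodal spin curves of genus $g$.

\smallskip
\noindent\textbf{(A)} Fix an elliptic spin curve $E$ and attach it to $C$
at a moving point $p$. The base is $T=C$, and $F|_T=F_C\oplus\cO_T$.

\smallskip
\noindent\textbf{(B)} Join two distinct points $p,p'\in C$ in an NS node.
The base is $U=(C\times C)\setminus\Delta$, and the parity is that of
$\eta$. Here $F$ is the restriction of the bundle $\cF$ on $C\times C$
with fibres
\[
\cF_{p,p'}=H^0\bigl(C,\eta^3(p+p')\bigr).
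\]
The difference map $C\times C\to\operatorname{Jac}(C)$ has two-dimensional
image, and its fibre over the origin is $\Delta$. Pulling back ample
divisors that miss the origin, we find a compact curve in $U$ through any
given point. Let $T$ be the normalization of an irreducible such curve.
Both projections $p,p':T\to C$ are non-constant, since $T$ misses $\Delta$.

\smallskip
In either case there is an exact sequence on $T$
\begin{equation}\label{eq:FT}
0\longrightarrow p^*F_C\longrightarrow F|_T\longrightarrow Q
\longrightarrow0,\qquad \deg Q\ge0,
\end{equation}
with $Q=\cO_T$ in (A) and $Q=p'^*\eta$ in (B). Let $N$ be the normal bundle
of the boundary divisor. By \eqref{eq:NS}, $N^2$ is the product of the
tangent lines to the two branches. Hence
\begin{equation}\label{eq:N}
\deg N|_T=-\deg p^*\eta-\deg Q<0 .
\end{equation}

Let $\HH_g$ be Siegel space, and let $\SM_g^{\ct}\subset\SMb_g$ be the locus
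of compact type. Put
\[
\mathcal S^{\ct}=\SM_g^{\ct}\times_{\cA_g}\HH_g .
\]
In each component of $\mathcal S^{\ct}$, the smooth curves form the reduced
stack of a Torelli cover $\M_{\cI_g}$.

\begin{proposition}[Regularity at the boundary]\label{prop:regular}
\leavevmode
\begin{enumerate}
\item A lift of $\mu$ on $\SM_g^\pm$ is meromorphic on $\SMb_g^\pm$. It has
no pole along the elliptic tail divisors or along the non-separating NS
divisor.
\item A lift of $\mathrm{id}_G$ on a Torelli cover is meromorphic on the
corresponding component of $\mathcal S^{\ct}$. It has no pole along the
elliptic tail divisors.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the lift as $\sigma:V\to W$, with $V=\Sym^2\EE$ or $V=G$. The period
map from $\SMb_g^\pm$ to the Satake compactification of $\cA_g$ is proper,
and so is $\mathcal S^{\ct}\to\HH_g$. In each case the image has dimension
$3g-3$. These maps forget the positions of the nodes. The elliptic tail
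divisors therefore have images of dimension $3g-5$, and the other boundary
divisors have images of dimension $3g-6$. Here we use $g\ge3$.
Lemma~\ref{lem:hartogs}, applied to the normalization of the image, shows
that $\sigma$ is meromorphic.

Suppose that $\sigma$ has a pole of order $m\ge1$ along a component of one
of the listed divisors. The composite $V\to W\to G$ is regular. So on the
one-nodal part of this component, the leading coefficient of $\sigma$ is a
non-zero section of
\begin{equation}\label{eq:leading}
V^\vee\otimes\textstyle\bigwedge^2F\otimes N^m .
\end{equation}
That part is covered by compact curves $T$ of type (A) or (B). In case (2)
only type (A) occurs, and these curves lift to $\mathcal S^{\ct}$ because
their Jacobians are constant. It suffices to show that \eqref{eq:leading}
has no sections on $T$.

Filtering by pole order at the node shows that $\EE|_T$ is an iterated
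extension of trivial line bundles. It also shows that $G|_T$ is an iterated
extension of trivial line bundles and cotangent lines to the branches.
Thus $V^\vee\otimes N^m$ is filtered by line bundles $A$ with
$\deg A\le\deg N|_T$. By \eqref{eq:FT}, the bundle \eqref{eq:leading} is
then filtered by the bundles
\[
p^*\textstyle\bigwedge^2F_C\otimes A,\qquad p^*F_C\otimes Q\otimes A .
\]
By \eqref{eq:N}, both $A$ and $Q\otimes A$ have degree at most
$-\deg p^*\eta$. Lemma~\ref{lem:vanishing} shows that none of these bundles
has a section.
\end{proof}

Since $\SMb_g$ is smooth, a lift of $\mu$ is holomorphic at every point
that lies on no boundary divisor other than those listed in (1).

\section{Reduction to a kernel on the fixed curve}\label{reduction}

We next restrict a lift of $\mu$ to family (B). The dependence on the two
moving points is so constrained that one of them can be eliminated.

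\begin{lemma}\label{lem:diagonal}
Every section over $U$ of $\bigwedge^2\cF$, or of
$\operatorname{pr}_1^*\eta\otimes\cF$, extends to $C\times C$.
\end{lemma}

\begin{proof}
Such a section is meromorphic, by Lemma~\ref{lem:hartogs} applied to the
difference map. The diagonal has normal bundle $K_C^{-1}$, and
\[
0\longrightarrow F_C\longrightarrow\cF|_\Delta\longrightarrow\eta^{-1}
\longrightarrow0 .
\]
The leading coefficient of a pole of order $m\ge1$ is therefore a section
of a bundle with graded pieces
\[
\textstyle\bigwedge^2F_C\otimes K_C^{-m},\qquad
F_C\otimes\eta^{-1}K_C^{-m}
\]
in the first case, and with graded pieces
\[
F_C\otimes\eta K_C^{-m},\qquad K_C^{-m}
\]
in the second. The last of these has negative degree. The other three have
no sections by Lemma~\ref{lem:vanishing}.
\end{proof}

\begin{proposition}[Descent to $C$]\label{prop:reduction}
Let $\sigma$ be a lift of $\mu$ on one component of $\SM_g$. Let $(C,\eta)$
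be any smooth spin curve of genus $g-1$ with the same parity, and let
$\alpha\in H^0(C,K_C)$. There is a section
\[
r_\alpha\in H^0\bigl(C\times C,(\eta\boxtimes\eta^3)(\Delta)\bigr)
\]
which in local coordinates near the diagonal has the form
\begin{equation}\label{eq:r}
r_\alpha(p,y)=\frac{\alpha(y)}{2(p-y)}+\text{holomorphic}.
\end{equation}
It is given by
\begin{equation}\label{eq:r-formula}
r_\alpha(p,\cdot)=R_p\,\sigma(\alpha\cdot\beta),
\end{equation}
where $\sigma$ is evaluated at the curve $C/(p\sim p')$ for any $p'\ne p$,
and $\beta\in H^0(C,K_C(p+p'))$ is any differential with residue $1$ at $p$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:regular}, $\sigma$ restricts holomorphically to
family (B). The fibre of $\EE$ at $(p,p')$ is $H^0(C,K_C(p+p'))$.

We first prove that
\begin{equation}\label{eq:zero}
R_p\,\sigma(\alpha\cdot\gamma)=0\qquad\text{for }\gamma\in H^0(C,K_C).
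\end{equation}
By \eqref{eq:DW} for the single curve $(C,\eta)$, there is a kernel $k$ on
$C\times C$ with residue $\alpha\gamma$. The difference
$b=\sigma(\alpha\cdot\gamma)-k$ has no pole along $x=y$. It has at most
simple poles where $x$ or $y$ equals $p$ or $p'$. So $b$ is a section of
$\bigwedge^2\cF$ on $U$, and it extends to $C\times C$ by
Lemma~\ref{lem:diagonal}.

Fix general points $x,y,p'$. Then $p\mapsto b(x,y;p,p')$ is a meromorphic
function on $C$ whose poles are at most simple and lie at $x$ and $y$.
Since $C$ has genus at least two, $h^0(\cO_C(x+y))=1$, and the function is
constant. Thus $b$ does not depend on $p$. In particular it has no pole
along $x=p$. Neither does $k$, and \eqref{eq:zero} follows.

By \eqref{eq:zero}, the right side of \eqref{eq:r-formula} is independent
of $\beta$. The quadratic differential $\alpha\beta$ has at most a simple
pole at $p$, with polar coefficient $\alpha(p)$. Lemma~\ref{lem:residue}
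therefore shows that \eqref{eq:r-formula} defines a section $r(p,p';y)$ of
$\operatorname{pr}_1^*\eta\otimes\cF$ on $U$, whose polar part at $y=p$ is
$-\alpha(p)/(2(y-p))$. By Lemma~\ref{lem:diagonal} it extends to
$C\times C$.

For fixed $p\ne y$, the function $p'\mapsto r(p,p';y)$ has at most one
pole, a simple pole at $y$. So it too is constant. Hence $r$ depends only
on $(p,y)$, and its only pole is the one displayed in \eqref{eq:r}.
\end{proof}

\section{The residue calculation}\label{calculation}

It remains to see that the sections $r_\alpha$ cannot exist for all
$(C,\eta)$ with the regularity that a lift of $\mu$ imposes on them.

\begin{proposition}\label{prop:nolift}
For $g\ge3$, the map $\mu$ has no lift on $\SM_g^+$ and none on $\SM_g^-$.
\end{proposition}

\begin{proof}
Suppose that $\sigma$ is a lift. Leaving aside $\SM_3^+$, we can choose
$(C,\eta)$ of genus $g-1$ and of the given parity with a non-zero section
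$s\in H^0(C,\eta)$. For odd parity any spin curve will do. For even parity
and $g\ge4$, take $C$ hyperelliptic, and let $\eta$ be the hyperelliptic
pencil plus $g-4$ distinct Weierstrass points. Then $h^0(\eta)=2$.

Choose $\alpha$ and $y$ with $\alpha(y)s(y)\ne0$, and trivialize
$\eta^3|_y$. By \eqref{eq:r}, the product $s(p)\,r_\alpha(p,y)$ is a
meromorphic differential in $p$ with a single pole. Its residue there is
$\frac12\alpha(y)s(y)\ne0$. This contradicts the residue theorem.

Now consider $\SM_3^+$. Even theta characteristics of genus two have no
sections, so we let $C$ degenerate. Take elliptic curves $E_1,E_2$ with
their odd spin structures, and coordinate discs $|u|<1$ in $E_1$ and
$|v|<1$ in $E_2$. Gluing by \eqref{eq:NS} gives a family $(C_t,\eta_t)$ of
even spin curves of genus two, smooth for small $t\ne0$. Let $s$ be a
nowhere vanishing section of the spin bundle of $E_2$. Fix $p'\in E_1$ and
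$y\in E_2$ outside the closed discs. Choose a holomorphic family of
differentials $\alpha_t$ on $C_t$ with $\alpha_0(y)\ne0$.

Let $p$ lie near the circle $|u|=\frac12$. The curve $C_t/(p\sim p')$ has
one non-separating NS node. At $t=0$ it also has the elliptic tail $E_2$,
and no other node. By Proposition~\ref{prop:regular}, $\sigma$ is
holomorphic at all these curves. Trivialize $\eta^3|_y$ and write
\[
r_{\alpha_t}(p,y)=\rho(u,t)\sqrt{\dd u}.
\]
Locally in $p$ we may choose $\beta$ holomorphic at $t=0$. Formula
\eqref{eq:r-formula} and Lemma~\ref{lem:stable} then show that $\rho$ is
bounded on $|u|=\frac12$ as $t\to0$.

The region $E_2\setminus\{|v|<2|t|^2\}$ embeds in $C_t$, with boundary the
circle $|u|=\frac12$. Write $s=f(v)\sqrt{\dd v}$ on the disc. By
\eqref{eq:NS}, on this circle
\[
s=\frac{it}{u}\,f(t^2/u)\sqrt{\dd u}.
\]
Apply the residue theorem to $s(p)\,r_{\alpha_t}(p,y)$ on the region. We get
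\[
\frac12\,\alpha_t(y)\,s(y)
=\pm\frac{t}{2\pi}\oint_{|u|=1/2}\rho(u,t)\,f(t^2/u)\,\frac{\dd u}{u}.
\]
As $t\to0$ the right side tends to zero, while the left side tends to
$\frac12\alpha_0(y)s(y)\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f:\M_{\mathrm{red}}\to\cA_h$ have the universal Jacobian as an isogeny
factor. The period map is the special case $h=g$. Let $\psi$ be the
polarization of the rational variation of Hodge structure defined by $f$.
The first cohomology of the universal curve is a direct summand of this
variation. Its monodromy has finite index in $\Sp_{2g}(\ZZ)$, so $\psi$
restricts on it to a non-zero multiple of the intersection form.

The codifferential of $f$ is defined on the symmetric square of the Hodge
bundle of $f$, by $a\cdot b\mapsto\psi(\nabla a,b)$. On the subbundle
$\Sym^2\EE$ it is therefore a non-zero multiple of $\mu$. If $f$ extended
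to second order, Lemma~\ref{lem:criterion} would give a lift of $\mu$ on
$\M_{\mathrm{red}}$. Averaging over the sheets of the cover would give a
lift on $\SM_g^\pm$, contrary to Proposition~\ref{prop:nolift}.
\end{proof}

\section{The Torelli and Johnson covers}\label{covers}

Family (A) is still compact at the boundary of the Torelli cover, and it
obstructs a projection there. On the Johnson cover every obstruction group
vanishes.

\begin{proposition}\label{prop:torelli}
For $g\ge3$, the sequence \eqref{eq:DW} does not split on any Torelli cover.
\end{proposition}

\begin{proof}
Let $\sigma:G\to W$ be a splitting. Choose $(C,\eta)$ of genus $g-1$ with
$H^0(C,\eta)=0$, and give $E$ a spin structure of the required parity. Lift
family (A) to the given component of $\mathcal S^{\ct}$. By
Proposition~\ref{prop:regular}, $\sigma$ restricts to it holomorphically.

Let $G_C\subset G|_C$ consist of the quadratic differentials that vanish on
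$E$. Its fibre at $p$ is $H^0(C,K_C^2(p))$, so
\[
0\longrightarrow H^0(C,K_C^2)\otimes\cO_C\longrightarrow G_C
\longrightarrow K_C\longrightarrow0 .
\]
By Lemma~\ref{lem:residue}, $R_p\sigma$ is a bundle map
$G_C\to\eta\otimes F_C$ that induces multiplication by $-\frac12$ on the
common quotient $K_C$. It sends the constant subbundle of $G_C$ into
$\eta\otimes H$, which has no sections. So it descends to a non-zero map
$K_C\to\eta\otimes F_C$. This is a non-zero section of
$F_C\otimes\eta^{-1}$, contrary to Lemma~\ref{lem:vanishing}.
\end{proof}

Let $H_\ZZ$ be the first homology of the surface. Put
$\Lambda=\bigwedge^3H_\ZZ/H_\ZZ$, a free abelian group. The Johnson
homomorphism $\tau:\cI_g\to\Lambda$ is equivariant and surjective, and its
kernel is $\cK_g$ \cite{Johnson}. Let $\mathcal P\to\cA_g$ be the family of
intermediate Jacobians with lattice $\Lambda$. We use two facts, valid for
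$g\ge3$, about the normal function $\nu$ of the Ceresa cycle
\cite{Hain,HR}.
\begin{enumerate}
\item[(i)] It is a holomorphic map $\nu:\mathcal M_g^{\ct}\to\mathcal P$
lifting the period map. On fundamental groups it restricts to
$2\tau:\cI_g\to\Lambda$.
\item[(ii)] The biextension line bundle $\mathscr B$ on $\mathcal P$
satisfies
\begin{equation}\label{eq:HR}
\nu^*\mathscr B=(8g+4)\lambda-\sum_{1\le i\le g/2}4i(g-i)\,\delta_i
\quad\text{in }\operatorname{Pic}(\mathcal M_g^{\ct})\otimes\mathbb Q .
\end{equation}
Here $\lambda=\det\EE$, and the $\delta_i$ are the separating boundary
divisors.
\end{enumerate}

\begin{proposition}\label{prop:stein}
For $g\ge3$, the manifold $\cT_g/\cK_g$ is Stein.
\end{proposition}

\begin{proof}
The universal cover $\mathbb V$ of $\mathcal P$ is the total space of a
holomorphic vector bundle on $\HH_g$. It is Stein and contractible, so
every line bundle on it is trivial. Put
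\[
Y=\mathcal M_g^{\ct}\times_{\mathcal P}\mathbb V .
\]
The period map is proper on $\mathcal M_g^{\ct}$. Hence $\nu$ is proper,
and so is its base change $\tilde\nu:Y\to\mathbb V$. The locus
$Y^\circ\subset Y$ of smooth curves is a covering of $\cT_g/\cI_g$. By (i),
each of its components is $\cT_g/\ker(2\tau)=\cT_g/\cK_g$.

On $Y$, both $\lambda$ and $\nu^*\mathscr B$ are pulled back from
$\mathbb V$, so both are trivial. All the coefficients $4i(g-i)$ in
\eqref{eq:HR} are positive. There is therefore a holomorphic function
$\phi$ on $Y$ whose zero set is exactly $Y\setminus Y^\circ$. Consider
\[
(\tilde\nu,1/\phi):Y^\circ\longrightarrow\mathbb V\times\CC .
\]
This map is proper, because $\tilde\nu$ is proper and each set
$\{|\phi|\ge c\}$ with $c>0$ is closed in $Y$. Its fibres are finite by the
Torelli theorem. A space that is finite over a Stein space is Stein.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:covers}]
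Suppose that $\Gamma$ contains a finite-index subgroup of $\cI_g$ and that
$\M_\Gamma$ is projected. By Lemma~\ref{lem:criterion}, the sequence
\eqref{eq:DW} splits on a finite \'etale cover of the Torelli cover.
Averaging contradicts Proposition~\ref{prop:torelli}. This proves (1).

The successive obstructions to splitting $\M_{\cK_g}$ are finite in number,
and each lies in the first cohomology of a vector bundle on the reduced
stack \cite{Green}. That stack is a $\mu_2$-gerbe over $\cT_g/\cK_g$.
Taking $\mu_2$-invariants is exact, so these groups vanish by
Proposition~\ref{prop:stein} and Cartan's Theorem~B. Thus $\M_{\cK_g}$ is
split. A splitting pulls back to every \'etale cover, which proves (2).

Finally, let $\Gamma\supsetneq\cK_g$ be normal in the spin mapping class
group. If $\Gamma\cap\cI_g=\cK_g$, then $[\Gamma,\cI_g]\subset\cK_g$, and
$\Gamma$ acts trivially on $\Lambda$. Since $\Sp_{2g}(\ZZ)$ acts faithfully
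on $\Lambda$, this would give $\Gamma\subset\cI_g$ and so $\Gamma=\cK_g$.
Hence $\tau(\Gamma\cap\cI_g)$ is non-zero. It is invariant under a
finite-index subgroup of $\Sp_{2g}(\ZZ)$, and such a subgroup acts
irreducibly on $\Lambda\otimes\mathbb Q$. So $\Gamma\cap\cI_g$ has finite
index in $\cI_g$, and $\M_\Gamma$ is not projected by (1).
\end{proof}

\end{document}
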